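\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}

\title[Pointwise positivity of Todd forms]{Pointwise positivity of Todd forms and Riemann--Roch polynomials of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang proved that the Riemann--Roch polynomial of a hyperk\"ahler manifold has strictly positive coefficients. His proof uses Rozansky--Witten theory, the wheeling theorem, and a Lefschetz-type decomposition of the square root of the Todd class.

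We give a short proof that needs none of these. By Euler's product for $\sinh$ and a Gaussian integral, the Todd form of a hyperk\"ahler metric is, at each point, an average of exponentials of curvature $2$-forms. It follows that the Riemann--Roch polynomial is a positive multiple of an average of products $(q+b_1)\cdots(q+b_n)$ with all $b_j\geq 0$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, the dimension of a complex manifold is its complex dimension.

By a \emph{hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of a single symplectic form. Its dimension is an even number $2n$. Few deformation types are known, which gives value to any constraint that holds for all of them. Our aim is to give a short proof of one such constraint.

\subsection{Positivity of Riemann--Roch polynomials}
Let $q_X$ be the Beauville--Bogomolov--Fujiki form of $X$. By Huybrechts \cite{Huy}, every line bundle $L$ on $X$ satisfies $\chi(L)=\RR_X(q_X(c_1(L)))$, where
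$$\RR_X(q)=\sum_{i=0}^n\frac{a_{2i}}{(2i)!}q^i$$
is the \emph{Riemann--Roch polynomial} (see Section~\ref{sec bbf}). Cao and Jiang \cite{CJ} conjectured that the $a_{2i}$ are non-negative when $X$ is projective, and verified this up to dimension $6$. Jiang then settled the conjecture in the following stronger form, which is the theorem we reprove.

\begin{thm}[{\cite[Theorem 1.1]{Jiang}}]\label{main}
For every hyperk\"ahler manifold $X$ of dimension $2n$, projective or not, each of the numbers $a_0,a_2,\dots,a_{2n}$ is strictly positive.
\end{thm}

Jiang's proof, the only earlier one known to us, builds on work of Hitchin and Sawon \cite{HS} and of Nieper-Wi{\ss}kirchen \cite{Nie}. It uses Rozansky--Witten classes to turn the wheeling theorem for Jacobi diagrams into a recursion for the components of $\td^{1/2}(X)$. The recursion yields a Lefschetz-type decomposition, and the theorem follows from the Hodge--Riemann relations and some binomial identities. Our proof replaces all of these steps by a computation in one tangent space.

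\subsection{An integral formula for the Todd form}
Take a hyperk\"ahler metric $g$ with K\"ahler form $\omega$, and let $\td_{2m}(g)$ be the $(2m,2m)$-part of its Todd form. Define functions $f_0=1,f_1,\dots,f_n$ by
\begin{equation}\label{def f}
\td_{2m}(g)\wedge\frac{\omega^{2n-2m}}{(2n-2m)!}=f_m\,\frac{\omega^{2n}}{(2n)!}.
\end{equation}

\begin{thm}[{see Theorem~\ref{thm pointwise}}]\label{main2}
Let $g$ be a hyperk\"ahler metric on a complex manifold of dimension $2n$, not necessarily compact. Then $f_m\geq0$ everywhere for $0\leq m\leq n$. At a point where $f_n$ is positive, all the $f_m$ are positive.
\end{thm}

On $X$, the integral of $f_n$ is $\chi(\OO_X)=n+1$, so Theorem~\ref{main} follows at once. Theorem~\ref{main2} comes from two facts.
\begin{enumerate}
\item At each point, the Todd form is an average of forms $\exp(\ii\,\eta)$, where $\eta$ is a real $2$-form obtained linearly from the curvature.
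\item The eigenvalues of each such $\eta$ come in pairs $\pm\lambda_j$, so that $(t\omega+\ii\,\eta)^{2n}=\prod_{j=1}^n(t^2+\lambda_j^2)\,\omega^{2n}$.
\end{enumerate}

Both facts have precedents. The first is a Hermitian version of L\'evy's stochastic area formula \cite{Levy}, which Bismut \cite{Bis} used to produce the $\hat A$-form in his proof of the index theorem. We prove the version we need directly.

The second is the observation behind the closest earlier result. Fu, Wang, Wang, and Zheng \cite[Section 2]{FWWZ} combine the pairing of eigenvalues with Diverio's description of Segre forms as averages \cite{Div}, and obtain $(-1)^ks_{2k}(g)\wedge\omega^{2n-2k}\geq0$ for the Segre forms of a hyperk\"ahler metric. Euler's product expresses the Todd form as an infinite product of rescaled total Segre forms. What we add is that a product of averages of exponentials is again such an average, so the pairing argument applies to the whole product.

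We also mention that Sawon \cite[Section 4]{Saw} proposed proving signs of hyperk\"ahler curvature integrals pointwise. In quaternion-K\"ahler geometry, a Weyl curvature term arising from the $\hat A$-series is handled by a positive integral in \cite[Section 6]{DGLS}.

Besides Theorem~\ref{main}, the paper \cite{Jiang} contains a decomposition of $\td^{1/2}(X)$, explicit lower bounds for the $a_{2i}$, and an upper bound for $\int_X\td^{1/2}(X)$. We neither use nor reprove those results. On the other hand, the cohomological argument of \cite{Jiang} does not give Theorem~\ref{main2}.

Section~\ref{sec pre} states the standard results that we quote and proves fact (2). Section~\ref{sec formula} proves fact (1) and Theorem~\ref{main2}. Section~\ref{sec final} deduces Theorem~\ref{main} and recalls its applications.

\section{Preliminaries}\label{sec pre}

\subsection{Hyperk\"ahler metrics}\label{sec metric}
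Let $M$ be a complex manifold of dimension $2n$ with complex structure $I$. A K\"ahler metric $g$ on $M$ is \emph{hyperk\"ahler} if the real tangent bundle has a parallel orthogonal endomorphism $J$ with $J^2=-1$ and $IJ=-JI$. Such a metric is Ricci-flat. Its K\"ahler form $\omega=g(I\cdot,\cdot)$ satisfies $J^*\omega=-\omega$, where $(J^*\omega)(u,v)=\omega(Ju,Jv)$.

\begin{thm}[\cite{Yau}, \cite{Bea}]\label{thm yau}
A hyperk\"ahler manifold $X$ of dimension $2n$ carries a hyperk\"ahler metric, and $\int_X\td_{2n}(X)=\chi(\OO_X)=n+1$.
\end{thm}

\subsection{The Riemann--Roch polynomial}\label{sec bbf}
The form $q_X$ on $H^2(X,\bR)$ is positive on K\"ahler classes \cite{Bea,Huy}. By the Fujiki relations (\cite{Fuj}, \cite[1.11]{Huy}, \cite[Corollary 23.17]{GHJ}), there are constants $a_{2i}$ such that
\begin{equation}\label{fujiki}
\int_X\td_{2n-2i}(X)\,\alpha^{2i}=a_{2i}\,q_X(\alpha)^i
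\qquad\text{for all }\alpha\in H^2(X,\bR).
\end{equation}
These are the constants that define $\RR_X$.

\subsection{Curvature and the Todd form}\label{sec todd}
For a complex $2n\times2n$ matrix $A$ near $0$, put
$$F(A)=\det\frac{A/2}{\sinh(A/2)}=\sum_{k\geq0}F_k(A),$$
where $F_k$ is a homogeneous polynomial of degree $k$ in the entries of $A$. As $F$ is even, $F_k=0$ for odd $k$. Let $\cH$ be the real vector space of Hermitian $2n\times 2n$ matrices, with inner product $\tr(HA)$. The formula for $F$ makes sense on all of $\cH$.

Let $g$ be a hyperk\"ahler metric on $M$ with curvature tensor $R$. Fix $x\in M$ and a unitary basis of $T^{1,0}_xM$, and let $\Theta$ be the matrix of $\frac{\ii}{2\pi}R$ in this basis. Its entries are $2$-forms, so they commute with each other. Since $g$ is Ricci-flat, $\tr\Theta=0$. The Chern--Weil form representing $\td(M)$ is therefore given at $x$ by
\begin{equation}\label{todd form}
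\td(g)=\det\frac{\Theta}{1-e^{-\Theta}}=e^{\tr\Theta/2}F(\Theta)=\sum_{k=0}^{2n}F_k(\Theta).
\end{equation}

\begin{lem}\label{lem invariant}
For $H\in\cH$, the $2$-form $\eta_H=\tr(H\Theta)$ on $T_xM$ is real, and $I^*\eta_H=J^*\eta_H=\eta_H$.
\end{lem}

\begin{proof}
For real tangent vectors $u,v$, the endomorphism $R(u,v)$ is skew-symmetric and commutes with $I$. So the matrix $\Theta(u,v)$ is Hermitian, and $\tr(H\Theta(u,v))$ is real.

Let $S$ be $I$ or $J$. Being parallel, $S$ commutes with every $R(y,z)$. By the pair symmetry of $R$ and the orthogonality of $S$,
\begin{align*}
g(R(Su,Sv)y,z)&=g(R(y,z)Su,Sv)\\
&=g(R(y,z)u,v)=g(R(u,v)y,z).
\end{align*}
Hence $\Theta(Su,Sv)=\Theta(u,v)$.
\end{proof}

\subsection{Some linear algebra on invariant $2$-forms}
The next lemma is the pairing of eigenvalues used in \cite[Section 2]{FWWZ}.

\begin{lem}\label{lem pairing}
Let $\eta$ be a real $2$-form on $T_xM$ with $I^*\eta=J^*\eta=\eta$. Then there are real numbers $b_1,\dots,b_n\geq0$ such that
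$$(t\omega+\ii\,\eta)^{2n}=\prod_{j=1}^n(t^2+b_j)\;\omega^{2n}.$$
\end{lem}

\begin{proof}
As $\eta$ is a real $(1,1)$-form, it can be diagonalized with respect to $\omega$, with real eigenvalues $\lambda_1,\dots,\lambda_{2n}$. Thus, as polynomials in $s$ and $t$,
$$(t\omega+s\eta)^{2n}=\prod_{j=1}^{2n}(t+s\lambda_j)\;\omega^{2n}.$$
Apply $J^*$. Since $J^*\omega=-\omega$, the right side is unchanged, and the left side becomes $(t\omega-s\eta)^{2n}$. So the multiset $\{\lambda_j\}$ is stable under change of sign. It has $2n$ elements, so after renumbering it is $\{\pm\lambda_1,\dots,\pm\lambda_n\}$, and the product equals $\prod_{j=1}^n(t^2-s^2\lambda_j^2)$. Now take $s=\ii$ and $b_j=\lambda_j^2$.
\end{proof}

\subsection{Characteristic functions}
The \emph{characteristic function} of a probability measure $\mu$ on a Euclidean space is $\xi\mapsto\int e^{\ii\langle y,\xi\rangle}d\mu(y)$. We need the following textbook result. It combines L\'evy's continuity theorem with the usual relation between moments and derivatives at the origin.

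\begin{thm}[{\cite[Chapter XV]{Fel}, \cite[Section 2.3]{Luk}}]\label{thm levy}
Suppose that a sequence of characteristic functions on a finite-dimensional Euclidean space converges pointwise to a function $\varphi$ that is smooth near $0$. Then $\varphi$ is the characteristic function of a probability measure $\mu$, every polynomial is $\mu$-integrable, and the Taylor term of degree $k$ of $\varphi$ at $0$ is $\frac1{k!}\int(\ii\langle y,\xi\rangle)^kd\mu(y)$.
\end{thm}

\section{An integral formula for the Todd form}\label{sec formula}

We first write $F$ as an average of exponentials. No geometry is involved in this step.

\begin{prop}\label{prop measure}
There is a probability measure $\mu$ on $\cH$, for which every polynomial is integrable, such that for all $k\geq0$,
\begin{equation}\label{moments}
F_k(A)=\frac1{k!}\int_{\cH}\big(\ii\tr(HA)\big)^k\,d\mu(H)
\end{equation}
as polynomials in the entries of $A$.
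\end{prop}

\begin{proof}
Let $A\in\cH$ have eigenvalues $\alpha_1,\dots,\alpha_{2n}$, and let $v\in\bC^{2n}$ be a random column vector with density $\pi^{-2n}e^{-|v|^2}$. In a unitary eigenbasis of $A$, the squared moduli of the coordinates of $v$ are independent, each with density $e^{-s}$ on $[0,\infty)$. Writing $\bE$ for expectation, we get
$$\bE\,e^{\ii\tr(vv^*A)}=\prod_{j=1}^{2n}\int_0^\infty e^{\ii\,\alpha_js}e^{-s}\,ds=\prod_{j=1}^{2n}\frac1{1-\ii\,\alpha_j}.$$
Take independent copies $v_1,w_1,v_2,w_2,\dots$ of $v$, and form the random Hermitian matrices
$$H_N=\sum_{l=1}^N\frac{v_lv_l^*-w_lw_l^*}{2\pi l}.$$
By independence and the previous formula applied to $\pm A/(2\pi l)$,
$$\bE\,e^{\ii\tr(H_NA)}=\prod_{j=1}^{2n}\prod_{l=1}^N\Big(1+\frac{\alpha_j^2}{4\pi^2l^2}\Big)^{-1}.$$
By Euler's product $\frac{\sinh z}{z}=\prod_{l\geq1}\big(1+\frac{z^2}{\pi^2l^2}\big)$, this tends to $F(A)$ as $N\to\infty$. Since $F$ is analytic near $0$, Theorem~\ref{thm levy} gives a measure $\mu$ such that \eqref{moments} holds for all $A\in\cH$.

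Both sides of \eqref{moments} are polynomials in the entries of $A$, and $\cH$ is a real form of the space of complex matrices. So the two polynomials are equal.
\end{proof}

We now substitute the curvature for $A$.

\begin{thm}\label{thm pointwise}
Let $g$ be a hyperk\"ahler metric on a complex manifold $M$ of dimension $2n$, and let $x\in M$. For $H\in\cH$, let $b_1(H),\dots,b_n(H)\geq0$ be the numbers that Lemma~\ref{lem pairing} attaches to $\eta_H$. Then the functions $f_m$ of \eqref{def f} satisfy
\begin{equation}\label{key}
\sum_{m=0}^nf_m(x)\,t^{2n-2m}=\int_{\cH}\prod_{j=1}^n\big(t^2+b_j(H)\big)\,d\mu(H).
\end{equation}
Consequently:
\begin{enumerate}
\item $f_m(x)\geq0$ for $0\leq m\leq n$;
\item if $f_n(x)>0$, then $f_m(x)>0$ for $0\leq m\leq n$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem pairing} applies to $\eta_H$ by Lemma~\ref{lem invariant}. The entries of $\Theta$ commute, so we may put $A=\Theta$ in the polynomial identity \eqref{moments}. By \eqref{todd form}, this gives
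$$\td(g)=\int_{\cH}\exp(\ii\,\eta_H)\,d\mu(H)$$
in the exterior algebra at $x$. The exponential here is a finite sum, and the integrand is polynomial in $H$. Multiply by $\exp(t\omega)$ and take the parts of top degree:
$$\sum_{m=0}^nf_m(x)\,t^{2n-2m}\,\frac{\omega^{2n}}{(2n)!}=\int_{\cH}\frac{(t\omega+\ii\,\eta_H)^{2n}}{(2n)!}\,d\mu(H).$$
By Lemma~\ref{lem pairing}, this is \eqref{key}.

Comparing coefficients, we find $f_m(x)=\int_{\cH}e_m(H)\,d\mu(H)$, where $e_m(H)$ is the $m$-th elementary symmetric function of the $b_j(H)$. Since $e_m\geq0$, assertion (1) follows. If $f_n(x)>0$, then $e_n=b_1\cdots b_n$ is positive on a set of positive measure. On that set every $b_j$ is positive, hence so is every $e_m$. This proves (2).
\end{proof}

\begin{example}
We have $F_2(A)=-\tr(A^2)/24$, so $\td_2(g)=c_2(g)/12$. The case $m=1$ of assertion (1) is thus the classical inequality $c_2(g)\wedge\omega^{2n-2}\geq0$ for Ricci-flat K\"ahler metrics. When $n=1$, the forms $\eta_H$ are anti-self-dual, and the inequality comes from $-\eta_H\wedge\eta_H\geq0$.
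\end{example}

\section{Positivity of the coefficients and applications}\label{sec final}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thm yau}, we can choose a hyperk\"ahler metric $g$ on $X$. Let $\omega$ be its K\"ahler form. Integrating \eqref{def f} and using \eqref{fujiki}, we get
$$\frac{a_{2n-2m}}{(2n-2m)!}\,q_X([\omega])^{n-m}=\int_Xf_m\,\frac{\omega^{2n}}{(2n)!}\qquad(0\leq m\leq n).$$
For $m=n$ the left side is $\int_X\td_{2n}(X)=n+1$, so $f_n(x)>0$ at some point $x$. By Theorem~\ref{thm pointwise}, each of the continuous functions $f_m$ is non-negative on $X$ and positive at $x$, so its integral is positive. As $q_X([\omega])>0$, we conclude that $a_{2n-2m}>0$.
\end{proof}

\begin{remark}
The only global input to the strict inequalities is $\chi(\OO_X)>0$. Some such input is necessary: on the product of a K3 surface and a flat complex $2$-torus, the function $f_2$ vanishes identically.
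\end{remark}

\subsection{Effective non-vanishing and monotonicity}
For completeness, we recall two consequences that Jiang drew from Theorem~\ref{main} in \cite[Section 5.2]{Jiang}. The first answers a question of Riess \cite{Rie}. The second contains Kawamata's effective non-vanishing conjecture for nef and big line bundles on projective hyperk\"ahler manifolds.

\begin{cor}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item The function $\RR_X$ is strictly increasing on $[0,\infty)$.
\item If $X$ is projective and $L$ is a nef and big line bundle on $X$, then $h^0(X,L)\geq n+2$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) is immediate from Theorem~\ref{main}. For (2), put $q=q_X(c_1(L))$. Then $q\geq0$ because $c_1(L)$ is a limit of K\"ahler classes, and $q\neq0$ because $a_{2n}q^n=\int_Xc_1(L)^{2n}>0$. As $K_X$ is trivial, the Kawamata--Viehweg theorem \cite{Kaw} says that $L$ has no higher cohomology. Hence $h^0(X,L)=\RR_X(q)>\RR_X(0)=n+1$.
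\end{proof}

\end{document}
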